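\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}{\mathbf n}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{{\bf Nonsingular black holes with finite quantum stress\\ at the inner horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct static, spherically symmetric solutions of the Einstein equations with a positive cosmological constant and a neutral source obeying the weak energy condition. Like the noncommutative black hole, they have a de Sitter core and two black hole horizons. Both horizons have the same nonzero surface gravity as the cosmological one, so the hole is a remnant in thermal equilibrium. For a conformally coupled scalar field we prove that, in \emph{every} Hadamard state, the renormalized stress tensor extends to the inner horizon with $k$ continuous derivatives. Here $k$ is any prescribed integer, provided $M\sqrt\Lambda$ is small enough. The proof is four dimensional and includes all partial waves. Thus a nondegenerate inner horizon need not produce a divergent quantum stress.
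\end{abstract}

\section{Introduction}

A theory that removes the singularity of a black hole should also keep quantum fields under control inside it. Nicolini \cite{nic}, and Nicolini, Smailagic and Spallucci \cite{nss}, replaced the point mass of the Schwarzschild solution by a Gaussian suggested by noncommutative geometry. They found a de Sitter core, two horizons and an evaporation that ends in a cold remnant. Since the temperature stays bounded, they argued that quantum back reaction is negligible. The model was extended to a de Sitter background in \cite{mn}.

The temperature, however, says nothing about the inner horizon. This is a Cauchy horizon, and its blueshift causes mass inflation \cite{pi}, both in the noncommutative black hole \cite{bm} and in regular black holes generally \cite{via}. Quantum fields add a stronger effect. In Reissner--Nordstr\"om--de Sitter spacetime the renormalized flux grows as $C/\tilde V^{2}$, where $\tilde V$ is a regular null coordinate vanishing at the inner horizon. The constant $C$ is independent of the state, and it is found numerically to be nonzero \cite{hwz,hk}.

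Several ways out have been examined. A degenerate inner horizon stops mass inflation \cite{ie}, but not the quantum divergence \cite{mcm}. States regular at the inner horizon can be defined on the interior alone \cite{tay}. In the two dimensional Polyakov approximation the stress stays finite if the trapped region is transient, so that no Cauchy horizon forms \cite{cdlv}. In the same approximation the leading divergence cancels when suitable surface gravities agree \cite{mp,eas}. Arrechea, Neri and Liberati \cite{anl}, using the anomaly induced action, suggested that a black hole with equal surface gravities should have a Hartle--Hawking state regular at its Cauchy horizon. In four dimensions this equality is not enough to conclude, since $C$ depends on scattering coefficients and weaker divergences may survive when $C=0$. The closest positive result is three dimensional. Dias, Reall and Santos \cite{drs} showed that near extremal BTZ black holes have highly differentiable perturbations and a finite Hartle--Hawking stress at the Cauchy horizon.

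The purpose of this paper is to obtain such a result in four dimensions, for a nonsingular black hole and for all Hadamard states. We know of no earlier example. The idea is to make the metric exactly conformally flat throughout the trapped region and near the event and cosmological horizons. Waves then cross the interior without backscattering. Huygens' principle also removes the slow damped modes, except those whose rates are integer multiples of the surface gravity, and these are smooth at the inner horizon. We use units $G_N=c=\hbar=1$.

\section{Quantum fields near conformally flat horizons}

We consider the field equation $(\Box_g-R/6)\Phi=0$. If $g=r^2\hat g$, then $\psi=r\Phi$ solves the same equation for $\hat g$. We use two published results.

(i) The Hadamard condition is conformally invariant. On a globally hyperbolic spacetime, two Hadamard two-point functions differ by a smooth bisolution. The difference of the renormalized stress tensors is a second order differential operator applied to this bisolution at coincident points \cite{rad}.

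(ii) Take a globally hyperbolic spacetime with a static bifurcate Killing horizon and a wedge reflection. The bifurcation surface may be disconnected, but the surface gravity $\kappa>0$ must be the same on all components. Take a Klein--Gordon operator whose potential is positive, stationary and reflection invariant. Then the double KMS state of temperature $\kappa/2\pi$ on the two wedges extends to a Hadamard state on the whole spacetime. This is Sanders' construction of the Hartle--Hawking--Israel state \cite{san}.

The double KMS state is described as follows. Write the field equation in a wedge as $\partial_t^2\psi+\A\psi=0$, and put $G(\omega)=(\A-\omega^2)^{-1}$ for $\Im\omega>0$. The two-point function is holomorphic for $-2\pi/\kappa<\Im(t-t')<0$, and
\be
\W=\frac{\kappa}{2\pi}\sum_{j\in\mathbb Z}e^{ij\kappa\tau}\,G(i|j|\kappa)\qquad\text{at }t-t'=-i\tau . \label{kms}
\ee
Its boundary value at real $t-t'$ gives the correlations within a wedge. Its value at $\Im(t-t')=-\pi/\kappa$ gives those between opposite wedges.

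Our local model is $AdS_2\times S^2$ with equal radii,
\be
\hat g_0=-\kappa^2(x^2-1)dt^2+\frac{dx^2}{x^2-1}+d\Omega^2=-\frac{4\,dU\,dV}{(1+UV)^2}+d\Omega^2 , \label{ads}
\ee
where $x=(1-UV)/(1+UV)$. In the right wedge,
\[
x=\coth\kappa\sigma,\qquad V=e^{\kappa(t-\sigma)},\qquad U=-e^{-\kappa(t+\sigma)} .
\]
The trapped region is $U,V>0$, where $|x|<1$. Its inner horizon $x=-1$ is $\tilde U\tilde V=0$ in the regular coordinates $\tilde U=1/U$, $\tilde V=1/V$. We write $\n$ for a point of $S^2$. By ``$C^m$ up to the inner horizon'' we mean $C^m$ in $(\tilde U,\tilde V,\n)$ on $\tilde U,\tilde V\ge0$. This covers both branches and their bifurcation sphere.

With $U=\tan a$ and $V=\tan b$, the metric (\ref{ads}) is $\cos^{-2}(a-b)$ times that of the Einstein cylinder. We call a solution \emph{free} if it comes from a smooth solution on the whole cylinder. Free solutions are smooth across the inner horizon. On compact ranges of $\sigma$ they are also smooth functions of $(e^{-\kappa t},\sigma,\n)$ down to $e^{-\kappa t}=0$. Indeed, near $t=\infty$ a free solution is $|\vec X|$ times a smooth function of the Minkowski coordinates
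\[
X^0=-e^{-\kappa t}\cosh\kappa\sigma,\qquad \vec X=e^{-\kappa t}\sinh\kappa\sigma\ \n .
\]

In the wedge the spatial operator is $\A_0=-\partial_\sigma^2-\kappa^2\sinh^{-2}(\kappa\sigma)\Delta_{S^2}$. Its resolvent is that of hyperbolic space. With respect to $d\sigma'd\n'$ it has the kernel
\be
G_0(\omega)=\frac{\sinh\kappa\sigma\,\sinh\kappa\sigma'}{4\pi\kappa\sinh\kappa d}\,e^{i\omega d},\label{g0}
\ee
where $\cosh\kappa d=\cosh\kappa\sigma\cosh\kappa\sigma'-\n\cdot\n'\sinh\kappa\sigma\sinh\kappa\sigma'$. Inserting (\ref{g0}) in (\ref{kms}) gives
\[
\W_0=\frac{\sinh\kappa\sigma\,\sinh\kappa\sigma'}{8\pi^2\,[\cosh\kappa d-\cosh\kappa(t-t')]} .
\]
This is the conformal vacuum of the cylinder, which is Hadamard across all the horizons of (\ref{ads}).

The kernel (\ref{g0}) can be continued into the trapped region. Write $G_0=e^{i\omega\sigma}\Gamma_\omega(x,\n;\sigma',\n')$. Then
\be
\Gamma_\omega=\frac{\sinh\kappa\sigma'}{4\pi\kappa\,\mathsf D}\,\mathsf E^{\,i\omega/\kappa},\qquad
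\mathsf E=\frac{\mathsf A+\mathsf D}{1+x}=\frac{1-x}{\mathsf D-\mathsf A},\label{gam}
\ee
with $\mathsf A=x\cosh\kappa\sigma'-\n\cdot\n'\sinh\kappa\sigma'$ and $\mathsf D=(\mathsf A^2+1-x^2)^{1/2}$. We have $\mathsf D>|\mathsf A|$ for $|x|<1$, while $\mathsf A>0$ at $x=1$ and $\mathsf A<0$ at $x=-1$. Hence, for $\sigma'$ in a compact range, $\mathsf D$ and $\mathsf E$ are positive and analytic for $x$ near the \emph{closed} interval $[-1,1]$. By analytic continuation, $|V|^{-i\omega/\kappa}\Gamma_\omega$ and $|U|^{-i\omega/\kappa}\Gamma_\omega$ solve the field equation there. The regularity of $\Gamma_\omega$ at $x=-1$ expresses the absence of backscattering.

\section{The nonsingular black hole}

\paragraph{The line element.}
We take
\be
g=\frac{\hat g}{u(z)^2},\qquad \hat g=-F(z)\,dt^2+\frac{dz^2}{F(z)}+d\Omega^2,\qquad 0<z<\infty , \label{metric}
\ee
so that the area radius is $r=1/u$. The scalar curvature of $\hat g$ is $h=2-F''$, and the metric is conformally flat wherever $h=0$.

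Fix a smooth concave function $h_0$ on $[0,1]$ with
\[
h_0(1-z)=h_0(z),\qquad h_0=9z\ \text{ on }[0,\tfrac14],\qquad \int_0^1h_0\,dz=2 .
\]
Such functions exist, because the flat topped and the triangular concave profiles have integrals $27/16$ and $9/4$. Concavity gives $2<h_0(\frac12)=\max h_0\le4$. Fix also a smooth nondecreasing function $\vartheta$, equal to $0$ below $1$ and to $1$ above $2$. For small $\epsilon>0$ put
\[
h(z)=h_0(z)\,\vartheta\Big(\frac z\epsilon\Big)\vartheta\Big(\frac{1-z}\epsilon\Big)\ \text{ on }[0,1],\qquad h=0\ \text{ elsewhere},
\]
\[
\delta=\frac12\int_0^{1/2}(h_0-h)\,dz=O(\epsilon^2),\qquad \kappa=\epsilon^{4/3},\qquad H^2=\kappa^2-\delta^2 .
\]
Thus $0<\delta\ll\kappa\ll\epsilon$. Define $F$ by
\be
F''=2-h,\qquad F=(z-\delta)^2-\kappa^2\ \text{ for }z\le\epsilon . \label{F}
\ee
The choice of $\delta$ gives $F'(\frac12)=0$, and therefore $F(1-z)=F(z)$. The extreme Reissner--Nordstr\"om metric has a conformal symmetry of the same kind \cite{ct}. With $\zeta=z-1+\delta$ we have $F=\zeta^2-\kappa^2$ for $z\ge1-\epsilon$. There $\hat g$ is exactly (\ref{ads}), with $x=-\zeta/\kappa$. The same holds for $z\le\epsilon$ by symmetry.

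Finally, let $u$ be a smooth convex function with
\be
u=z\ \text{ for }\zeta\le2\kappa,\qquad u=A\zeta\ \text{ for }\zeta\ge4\kappa,\qquad A=1+\frac{1-\delta}{3\kappa}. \label{u}
\ee
It is obtained by smoothing the maximum of the two lines, which cross at $\zeta=3\kappa$.

\paragraph{Horizons and temperature.}
On $[0,\frac12]$ the function $F'$ is concave, and it vanishes at $\delta$ and $\frac12$. It is positive in between, and $z=\frac12$ is a nondegenerate maximum of $F$. The positive zeros of $F$ are
\[
z_c=\delta+\kappa,\qquad z_+=1-\delta-\kappa,\qquad z_-=1-\delta+\kappa .
\]
They are the cosmological, event and inner horizons, and $|F'|/2=\kappa$ at all three. The black hole is therefore lukewarm in the sense of \cite{rom}: its temperature $\kappa/2\pi$ equals that of the cosmological horizon. Such an equilibrium is the de Sitter counterpart of the cold remnant of \cite{nic}.

Let $\M$ be the Kruskal extension of $0<z<z_-$ in which two static exteriors are joined at both bifurcation spheres. It is globally hyperbolic, with Cauchy surface $\Sigma=\{t=0\}\simeq S^1\times S^2$. The inner horizon is its Cauchy horizon.

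\begin{theorem}
There is a constant $c_*>0$ such that the following holds for all sufficiently small $\epsilon$ and all integers $k\ge0$ with $k+3\le c_*\epsilon^{-1/3}$.
\begin{enumerate}
\item[(a)] The metric (\ref{metric}) has a smooth de Sitter core and bounded curvature invariants. It is exactly Schwarzschild--de Sitter for $4\le r\le1/(2\epsilon)$. It solves the Einstein equations with $\Lambda=3H^2$ and a source obeying the weak energy condition.
\item[(b)] Every smooth solution of $(\Box_g-R/6)\Phi=0$ on $\M$ is $C^{k+2}$ up to the inner horizon.
\item[(c)] In the trapped region, the two-point function of every Hadamard state on $\M$ differs from that of the conformal vacuum by a function that is $C^{k+2}$ up to the inner horizon, jointly in both points. The renormalized stress tensor is $C^k$ up to the inner horizon.
\end{enumerate}
\end{theorem}

The mass in the Schwarzschild--de Sitter zone will be $M=3/4$. Rescaling lengths gives any mass, with any sufficiently small value of $M\sqrt\Lambda$. The allowed $k$ grows like $(M\sqrt\Lambda)^{-1/4}$.

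\paragraph{The source and the core.}
Let $G^\mu{}_\nu=8\pi\,\mathrm{diag}(-\rho,p_r,p_\perp,p_\perp)$, with $\Lambda$ included in $\rho$ and in the pressures. From (\ref{metric}),
\begin{align*}
8\pi\rho&=u^2-3Fu'^2+uu'F'+2Fuu'',\\
8\pi(\rho+p_r)&=2Fuu'',\\
8\pi(\rho+p_\perp)&=u^2(2-h/2)-uu'F' .
\end{align*}
Since $u''\ne0$ only where $F>0$, we have $\rho+p_r\ge0$, with equality wherever $F\le0$. For $z\le\frac12$ we insert $F'=2z-2\delta-\int_0^zh$ and obtain
\[
8\pi(\rho+p_\perp)=z\Big[2\delta+\int_0^zh-\frac{zh}2\Big]\ge z\Big[\int_0^zh_0-\frac{zh_0}2\Big]\ge0 ,
\]
by the concavity of $h_0$. For $\frac12\le z\le1-\delta$, the inequality $\rho+p_\perp\ge0$ follows from $F'\le0$ and $h\le4$. For $\zeta\ge0$ we have $8\pi(\rho+p_\perp)=2u(u-\zeta u')$. This is nonnegative, because $u-\zeta u'$ is nonincreasing and vanishes for large $\zeta$.

Where $u=z$, the density obeys $\rho'=2(\rho+p_\perp)/z\ge0$ and $8\pi\rho(0)=3H^2$. For $z\ge z_-$,
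\[
8\pi\rho=(u-\zeta u')(u+3\zeta u')+3\kappa^2u'^2+2Fuu''\ge3\kappa^2 .
\]
So $8\pi\rho\ge\Lambda$ everywhere, and the weak energy condition holds after $\Lambda$ is subtracted.

For $\zeta\ge4\kappa$ the metric is
\[
g=-(1-A^2\kappa^2r^2)\frac{dt^2}{A^2}+\frac{dr^2}{1-A^2\kappa^2r^2}+r^2d\Omega^2 .
\]
This is a de Sitter core with $A\kappa\simeq1/3$, extending to $r\simeq3/4$. Outside it $z$ is bounded, and so are the curvature invariants. For $2\epsilon\le z\le\frac14$, integration of (\ref{F}) gives
\[
-g_{tt}=g^{rr}=1-\frac{3}{2r}-H_1^2r^2,\qquad H_1^2=H^2+O(\epsilon^3)=H^2\,[1+O(\epsilon^{1/3})] .
\]
For $r\ge1/\epsilon$ one finds $-g_{tt}=g^{rr}=1-2\delta r-H^2r^2$. This describes a dilute halo, whose density is a fraction $O(\epsilon^{1/3})$ of the vacuum energy. Part (a) is proved.

\paragraph{Scattering in the exterior.}
In a static exterior put $dy=dz/F$, with $y=0$ at $z=\frac12$, and let $Y=1/\epsilon$. The field $\psi=r\Phi$ obeys $\partial_t^2\psi+\A\psi=0$, where
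\[
\A=-\partial_y^2-F\Delta_{S^2}+hF/6\ \ge0\qquad\text{on }L^2(\mathbb R\times S^2).
\]
For $z\ge\epsilon$ up to $\frac12$ we have $F=z^2[1+O(z)+o(1)]$ as $\epsilon\to0$. Hence the conformally flat ends begin at $|y|=Y+o(Y)$. There $\A=\A_0$, with $\sigma=|y|+o(Y)$ a translate of $|y|$. The following estimate is proved in the Appendix.

\begin{lemma}
There is $c_*>0$ with the following property for all small $\epsilon$. Let $G(\omega)=(\A-\omega^2)^{-1}$ act on functions supported in $|y|<4Y$, and restrict the result to $|y|\le4Y$. Then $G(\omega)$ continues holomorphically to $\Im\omega\ge-\alpha$, where $\alpha=c_*\epsilon$. In that half plane, for some $N$ and $C_\epsilon$,
\[
\|G(\omega)f\|_{L^2}\le C_\epsilon(1+|\omega|)^N\|f\|_{H^N}.
\]
\end{lemma}

What matters is that $\alpha/\kappa=c_*\epsilon^{-1/3}\ge k+3$.

Let $\chi(y)$ be smooth, equal to $0$ for $y\le2Y$ and to $1$ for $y\ge3Y$. For $\Im\omega>0$ we have $\chi Gf=G_0\big(\chi f+[\A,\chi]Gf\big)$. Near the event horizon this reads $Gf=e^{i\omega\sigma}\,\T(\omega)f$, with
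\be
\big(\T(\omega)f\big)(x,\n)=\int\Gamma_\omega(x,\n;\sigma',\n')\,\big(\chi f+[\A,\chi]G(\omega)f\big)\,d\sigma'd\n' . \label{T}
\ee
The integral extends over $2Y\le y'\le4Y$. We use (\ref{gam}) and the Lemma, after moving the derivative in the commutator onto $\Gamma_\omega$. It follows that $\T(\omega)f$ is defined for $x$ near $[-1,1]$ and is holomorphic for $\Im\omega\ge-\alpha$. Each of its derivatives obeys a bound
\be
|\partial_{x,\n}^{\,m}\T(\omega)f|\le C\,e^{C|\Im\omega|}(1+|\omega|)^N\|f\|_{H^N}. \label{Tb}
\ee
In the rest of this section constants may depend on $\epsilon$ and $m$.

\paragraph{Classical waves.}
Let $\psi$ be a smooth solution on $\M$. Choose a free solution $\psi_b$ with the same Cauchy data as $\psi$ on the collar $y\ge2Y$ around the black hole bifurcation sphere. Choose $\psi_c$ in the same way at the cosmological one. Extend $\chi(y)$ and $\chi(-y)$ by $1$ across the respective horizons, and consider
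\[
\psi-\chi(y)\psi_b-\chi(-y)\psi_c .
\]
Its Cauchy data and its source are supported in $|y|\le3Y$ in the two exteriors. Multiply it by a time cutoff that rises from $0$ to $1$ during $0\le t\le1$. This does not change it in the trapped region. The result is the retarded solution generated by two smooth sources, one in each exterior.

Consider the source $f$ in the right exterior. It is supported in $t\ge0$, $|y|<4Y$. Since $\psi_b$ and $\psi_c$ are free, $f$ is a smooth function of $e^{-\kappa t}$ down to $e^{-\kappa t}=0$. By Taylor's formula, $\hat f(\omega)=\int e^{i\omega t}f\,dt$ is meromorphic, with at most simple poles at $\omega=-ij\kappa$, $j=0,1,\dots$ It decays faster than any power of $\Re\omega$ in every Sobolev norm. Near the event horizon the retarded solution equals
\be
\frac1{2\pi}\int_{\Im\omega=\kappa/2}V^{-i\omega/\kappa}\;\T(\omega)\hat f(\omega)\,d\omega . \label{ret}
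\ee
By (\ref{Tb}) this expression is a smooth solution for $V>0$ and $x$ near $[-1,1]$. It vanishes for small $V$, as one sees by moving the contour upwards. It therefore has the same data as the retarded solution on both event horizons, and the two agree in the trapped region.

Now move the contour to $\Im\omega=-(k+\frac52)\kappa$. The residues are $\tilde V^j$ times smooth functions of $(x,\n)$. The remaining integral carries the factor $\tilde V^{k+5/2}$. So (\ref{ret}) is $C^{k+2}$ in $(\tilde V,x,\n)$ for $\tilde V\ge0$ and $|x|\le1$. Moreover $x=(\tilde U\tilde V-1)/(\tilde U\tilde V+1)$ is smooth. The left source is treated by exchanging $U$ and $V$, and $\psi_b$ is smooth at the inner horizon. This proves (b).

Only finitely many derivatives of the data were used. Hence, on compact subsets of $\{\tilde U,\tilde V\ge0\}$,
\be
\|\psi\|_{C^{k+2}}\le C\,\|\text{Cauchy data of }\psi\|_{H^N(\Sigma)} . \label{cont}
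\ee

\paragraph{The quantum stress tensor.}
We first treat the equilibrium state. Result (ii) needs a positive potential, which we obtain by a conformal rescaling. Solve
\[
-(Fw')'+hw/6=1\qquad\text{on }[z_c,z_+],
\]
with $w$ regular at both ends. Since the surface gravities agree, this is an elliptic equation on the smooth Euclidean section $S^2\times S^2$. As $h\ge0$ and $h\not\equiv0$, it has a unique solution, which is positive. Near $z_+$ the solution is $w=\mathrm{const}-\ln(z_--z)$, and this formula continues it as a positive function to the whole trapped region. The same happens beyond $z_c$. The metric $w^2\hat g$ then has scalar curvature $6/w^3>0$ on all of $\M$. So (i) and (ii) give a Hadamard state whose two-point function $\W_H$ is (\ref{kms}) on the wedges.

We compare $\W_H$ with $\W_0$. For a source point near the event horizon, $G=\chi G_0-G[\A,\chi]G_0$. If both points are near that horizon, (\ref{T}) gives
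\[
G-G_0=e^{i\omega(\sigma+\sigma')}K(\omega),\qquad K(\omega)=-\T(\omega)\,[\A,\chi]\,\Gamma_\omega(x',\n';\,\cdot\,).
\]
The function $K$ is smooth in $(x,\n,x',\n')$ for $x,x'$ near $[-1,1]$. It is holomorphic for $\Im\omega\ge-\alpha$, and each of its derivatives is bounded by $Ce^{C|\Im\omega|}(1+|\omega|)^N$.

At $t-t'=-i\tau$ we have $-VU'=e^{-i\kappa\tau-\kappa(\sigma+\sigma')}$ and $-V'U=e^{i\kappa\tau-\kappa(\sigma+\sigma')}$. Subtracting the two series (\ref{kms}) yields
\be
\W_H-\W_0=B(VU')+B(V'U), \label{diff}
\ee
\[
B(\xi)=\frac\kappa{2\pi}\Big[\frac{K(0)}2+\sum_{j\ge1}K(ij\kappa)(-\xi)^j\Big].
\]
The series converges in a disc $|\xi|<\xi_0$. Closing the contour upwards shows that, for small $\xi$ off the negative axis,
\be
B(\xi)=\frac{\kappa K(0)}{4\pi}+\frac1{4\pi i}\int_{\Im\omega=\kappa/2}\frac{K(\omega)\,\xi^{-i\omega/\kappa}}{\sinh(\pi\omega/\kappa)}\,d\omega . \label{mb}
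\ee
The integral converges for $|\arg\xi|<\pi$. Thus $B$ is holomorphic outside the cut $(-\infty,-\xi_0]$, and (\ref{diff}) continues to the whole KMS strip. In particular it holds for real points near the event horizons, in the same wedge or in opposite wedges, whenever $VU'$ and $V'U$ exceed $-\xi_0$.

To pass inside, take the region $\mathcal D=\{-s<U,V<S\}$, with $S$ arbitrary and then $s>0$ small. It is causally convex both in $\M$ and in the Einstein cylinder. By (i), the left side of (\ref{diff}) is a smooth bisolution on $\mathcal D\times\mathcal D$. So is the right side, by the properties of $\Gamma_\omega$. By continuity from the wedges, they agree when both points lie on the future event horizons. Uniqueness for the characteristic initial value problem, applied in each point, now proves (\ref{diff}) throughout the trapped region.

There $\xi>0$, and we move the contour in (\ref{mb}) to $\Im\omega=-(k+\frac52)\kappa$. The only poles crossed are the simple poles of $1/\sinh$. We obtain
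\[
B(\xi)=\sum_{j=0}^{k+2}b_j(x,\n,x',\n')\,\xi^{-j}+O(\xi^{-k-5/2}),
\]
with smooth $b_j$. The remainder bound persists under $\xi\partial_\xi$ and under derivatives in the other variables. Since $1/\xi$ equals $\tilde V\tilde U'$ or $\tilde V'\tilde U$, the function $\W_H-\W_0$ is $C^{k+2}$ up to the inner horizon.

Now let $\W$ belong to any Hadamard state on $\M$. Then $\W-\W_H$ is a smooth bisolution. Expand its Cauchy data on the compact manifold $\Sigma\times\Sigma$ in products of Laplace eigenfunctions. The coefficients decay faster than any power of the eigenvalues. By (\ref{cont}), the corresponding series of products of solutions converges in $C^{k+2}$ up to the inner horizon. Hence $\W-\W_0$ has that regularity.

Finally, the conformal vacuum is Hadamard across the inner horizon, and $u$ is smooth and positive there. Its stress tensor is therefore smooth. By (i), the stress tensor of $\W$ differs from it by a $C^k$ tensor. This proves (c).

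The size of the stress follows from scaling. Fix $\epsilon$ and the state, and multiply all lengths by a common factor. The classical source scales as $M^{-2}$. The quantum stress scales as $M^{-4}$, up to a logarithm times a smooth local tensor. So for large $M$ the quantum stress is negligible compared with the curvature scale $M^{-2}$ on any given compact set, including sets that reach the inner horizon.

\section{Concluding remarks}

We have found neutral nonsingular black holes for which the quantum stress remains finite, and differentiable as often as desired, up to a nondegenerate inner horizon. They keep the de Sitter core, the two horizons and the weak energy condition of the noncommutative solution \cite{nic}. In place of an estimate of back reaction based on the temperature, we have a theorem for all Hadamard states. Both the universal $\tilde V^{-2}$ term and all weaker divergences are absent. Since the whole two-point function is controlled, the cancellation is not an accident of the mean flux, which could hide singular correlations \cite{kz}.

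The result has definite limits. It needs $\Lambda>0$ and concerns the equilibrium remnant. The source is a designed anisotropic fluid, which we have not derived from noncommutative geometry or from a matter action. The geometry is tuned, and we have treated a conformal scalar field on a fixed background. We make no claim about massive fields, gravitational perturbations or self-consistent solutions of the semiclassical equations. For BTZ it has been argued that a divergence returns at the next order in back reaction \cite{et}. Whether this happens here is open.

\appendix
\section{Proof of the Lemma}

For $\Im\omega\ge\alpha$ the bound follows from the spectral theorem. So let $|\Im\omega|\le\alpha$. By complex conjugation we may assume $\lambda=\Re\omega\ge0$. Primes now denote $\partial_y$. The partial wave $\ell$ obeys
\be
\psi''+(\omega^2-q)\psi=-f,\qquad q=[\ell(\ell+1)+h/6]\,F . \label{ode}
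\ee
We call $\psi$ outgoing if on each end $|y|\ge4Y$ it is a multiple of
\[
\psi_+=(\ell\kappa\coth\kappa\sigma-\partial_\sigma)\cdots(\kappa\coth\kappa\sigma-\partial_\sigma)\,e^{i\omega\sigma}.
\]
This solution is $e^{i\omega\sigma}$ times a polynomial in $\omega$ and $\kappa\coth\kappa\sigma$. The leading coefficient in the latter variable is $(2\ell-1)!!$, so $\psi_+$ never vanishes identically. Put $Z=\partial_\sigma\psi_+/\psi_+$ and $n=\ell+1$.

It suffices to prove, for outgoing solutions, that
\be
\|\psi\|_{L^2(|y|\le4Y)}\le\mathfrak f:=C_\epsilon(n+|\omega|)^N\|f\|_{H^1}. \label{goal}
\ee
Indeed, the radial resolvent is a product of two entire solutions divided by their Wronskian. Taking $f=0$ in (\ref{goal}) excludes zeros of the Wronskian. In the sum over partial waves, powers of $n$ cost only angular derivatives of $f$.

We work on intervals $|y|\le y_1=C_1Y$, where $C_1\ge8$ is a constant fixed below and $\epsilon$ is then taken small. The constants in $\lesssim$ and $\asymp$ are independent of $\epsilon,\ell,\omega,\alpha$. Let $\jy=1+|y|$. Since $\kappa y_1\to0$, we have $\min(z,1-z)\asymp\jy^{-1}$ on these intervals. The definitions of $h$ and $F$ give
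\be
F\asymp\jy^{-2},\quad -yF'\asymp y^2\jy^{-4},\quad |\partial_y^jF|\lesssim\jy^{-2-j},\quad |\partial_y^jh|\lesssim\jy^{-1-j}. \label{sym}
\ee
Also $h$ is nonincreasing in $|y|$ and bounded below near $y=0$. Hence
\be
-yq'\gtrsim q\,y^2\jy^{-2},\qquad q\gtrsim1\ \text{ for }|y|\le1 . \label{rep}
\ee

Let $\|\cdot\|$ be the $L^2$ norm on the interval in use, and $|\psi|_\partial^2$ the sum of the values of $|\psi|^2$ at its two ends. We write $\E$ for any term bounded by $\mathfrak f(\|\psi\|+\mathfrak f)$, allowing $C_\epsilon$ and $N$ to change. Equation (\ref{ode}) bounds $\|\psi\|_{H^2}$ by a polynomial in $n+|\omega|$ times $\|\psi\|+\|f\|$. So every term below that contains $f$ is of type $\E$. An inequality $\|\psi\|^2\le\frac12\|\psi\|^2+\E$ implies (\ref{goal}).

\paragraph{Low frequencies.}
Suppose that $\lambda\le c_1n/Y$ and $\alpha\le c_1/Y$, where $c_1$ is a small constant.

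First let $n\ge n_0$ be large, and use the interval $|y|\le8Y$. There $q-\Re\omega^2\gtrsim n^2/Y^2$. Multiplying (\ref{ode}) by $\bar\psi$ times the square of a cutoff gives
\[
\|\psi\|^2_{|y|\le6Y}\lesssim n^{-2}\|\psi\|^2+\E,\qquad
Y^2\|\psi'\|^2_{|y|\le5Y}\lesssim\|\psi\|^2_{|y|\le6Y}+\E .
\]
The partial wave of (\ref{g0}) is
\[
G_{0\ell}=\frac12\int_{|\sigma-\sigma'|}^{\sigma+\sigma'}e^{i\omega d}P_\ell(\n\cdot\n')\,\mathrm dd ,
\]
where $\n\cdot\n'$ is regarded as a function of $d$. Thus $|G_{0\ell}|\lesssim Y$, uniformly in $\ell$. Let $\chi_1$ rise from $0$ to $1$ on $[4Y,5Y]$. Then
\[
\chi_1\psi_+=-G_{0\ell}\,(2\chi_1'\psi_+'+\chi_1''\psi_+) .
\]
This holds for $\Im\omega>0$, and by analyticity for all $\omega$. Applied at both ends, it gives
\[
\|\psi\|^2\lesssim\|\psi\|^2_{|y|\le5Y}+Y^2\|\psi'\|^2_{|y|\le5Y}\lesssim n^{-2}\|\psi\|^2+\E .
\]
This proves (\ref{goal}) for a suitable $n_0$, which does not change when $c_1$ is decreased.

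Next let $n<n_0$, and use $|y|\le4Y$. The quantity $\sigma Z$ is a continuous function of $(\omega\sigma,\kappa\sigma)$ near $(0,0)$, where it equals $-\ell$. So $Y\Re Z$ is at most an arbitrarily small positive number, if $c_1$ and $\epsilon$ are small. Multiplying (\ref{ode}) by $\bar\psi$ gives
\[
\int\big(|\psi'|^2+q|\psi|^2\big)=\Re\omega^2\,\|\psi\|^2+\Re Z\,|\psi|^2_\partial+\E .
\]
By (\ref{rep}) the left side is $\gtrsim Y^{-1}\sup|\psi|^2\gtrsim Y^{-2}\|\psi\|^2+Y^{-1}|\psi|_\partial^2$. The first two terms on the right are absorbed if $c_1$ is small. We now fix $c_1$.

\paragraph{The boundary condition at higher frequencies.}
From now on $\lambda>c_1n/Y$, and the interval is $|y|\le y_1$. Fix $C_1$ so large that $n/(\lambda y_1)$ is small. Put $\gamma=\alpha y_1$, a small constant to be chosen last. In particular $\alpha\ll\lambda$. Let $p=(\omega^2-q)^{1/2}$ be the root close to $\omega$. We claim that at $y_1$
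\be
Z=ip+e,\qquad |e|\lesssim1/y_1 . \label{Z}
\ee

The function $\psi_+$ is analytic for $\Re\sigma>0$. Follow it along the ray $\sigma=\sigma(y_1)+se^{i\pi/4}$, $s\ge0$. There $|F|\lesssim y_1^{-2}$ and $|\partial_\sigma F|\lesssim y_1^{-3}$. Thus $|p-\lambda|\le\lambda/10$, and $|\partial_\sigma p|$ is at most a small multiple of $\lambda/y_1$. The Riccati equation $\partial_\sigma e=-2ipe-e^2-i\partial_\sigma p$ implies
\[
\frac{d|e|}{ds}\ge\lambda|e|-|e|^2-|\partial_\sigma p| .
\]
The polynomial factor of $\psi_+$ tends to $\prod_{j=1}^\ell(j\kappa-i\omega)\ne0$, so $e\to0$ as $s\to\infty$. Integrating back from infinity, $|e|$ cannot exceed $2\sup|\partial_\sigma p|/\lambda$. This proves (\ref{Z}), and also $\Im Z\ge\lambda/2$ and $|Z|\le2\lambda$.

Multiply (\ref{ode}) by $\bar\psi$ and take the imaginary part. This gives the flux estimate
\be
|\psi|_\partial^2\lesssim\alpha\|\psi\|^2+\E . \label{flux}
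\ee

\paragraph{Away from the photon sphere.}
Multiply (\ref{ode}) by $2y\bar\psi'+\bar\psi$ and take the real part:
\[
2\|\psi'\|^2+\int(-yq')|\psi|^2\lesssim y_1\lambda^2|\psi|^2_\partial+\alpha\lambda y_1\|\psi\|\,\|\psi'\|+\E .
\]
Call the left side $J$. By (\ref{flux}), $J\lesssim\gamma\lambda^2\|\psi\|^2+\E$. By (\ref{rep}) and the Poincar\'e inequality, $J$ controls both $\int_{|y|\ge1/2}q|\psi|^2$ and $\int_{|y|\le1}|\psi|^2$.

Next multiply (\ref{ode}) by $\bar\psi$ times a fixed cutoff, equal to $0$ for $|y|\le\frac12$ and to $1$ for $|y|\ge1$. The real part gives
\[
\lambda^2\int_{|y|\ge1}|\psi|^2\lesssim J+\lambda|\psi|_\partial^2+\E .
\]
Since $\lambda y_1\ge1$, we conclude that
\be
\int_{|y|\ge1}|\psi|^2\lesssim\gamma\|\psi\|^2+\E,\qquad
\int_{|y|\le1}|\psi|^2\lesssim\gamma\lambda^2\|\psi\|^2+\E . \label{mor}
\ee

\paragraph{At the photon sphere.}
The second bound in (\ref{mor}) is insufficient for large $\lambda$, so assume $\lambda\ge1$. We use a frequency space form of the commutation method of Holzegel and Kauffman and of Mavrogiannis \cite{hkm}. Define
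\[
\Xi=\frac{F}{F|_{y=0}},\qquad \nu=\operatorname{sgn}(y)\sqrt{1-\Xi},\qquad
b=\frac{\nu'(0)\,\Xi-\nu'}{2\nu},\qquad \theta=i\omega\nu+b .
\]
These functions are smooth. By (\ref{sym}), $\nu'\asymp\jy^{-3}$ and $|\partial_y^jb|\lesssim\jy^{-2-j}$. The function $\eta=\psi'-\theta\psi$ obeys
\[
\eta'=-\theta\eta-m\psi-f,\qquad m=\theta'+\theta^2+\omega^2-q .
\]
The choice of $b$ gives
\[
m=\big[\omega^2+i\omega\nu'(0)-\ell(\ell+1)F|_{y=0}\big]\,\Xi+m_1,\qquad m_1=b'+b^2-hF/6 .
\]
The bracket is constant, and $|m_1|+\jy|m_1'|\lesssim\jy^{-3}$. Differentiating once more, we find for $\varphi=\eta/\sqrt\Xi$ that
\be
\varphi''+\Big(\omega^2+\frac{2i\omega\nu'}{\Xi}+q_1\Big)\varphi=-\sqrt\Xi\,\Big(\frac{m_1}\Xi\Big)'\psi+(\text{terms linear in }f,f') , \label{comm}
\ee
where $q_1$ is real. The coefficient of $\psi$ on the right is $O(\jy^{-3})$. The coefficient of $\varphi$ has imaginary part
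\[
2\lambda\,(\Im\omega+\nu'/\Xi)\gtrsim\lambda/\jy
\]
for small $\gamma$. It does not degenerate at $y=0$.

At $y_1$ put $D=Z-\theta$. Using $m=\theta'+\theta^2+p^2$ and (\ref{Z}), we get
\[
\eta=D\psi,\qquad \eta'=\big[ipD-\theta'-e(\theta+ip)\big]\psi .
\]
The last two terms in the bracket are $O(\lambda/y_1)$, and $\Re p\ge\lambda/2$. Completing the square in $|D|$ gives $\Im(\bar\eta\eta')\ge-C\lambda y_1^{-2}|\psi|^2$. Therefore
\[
\Im(\bar\varphi\varphi')=\Im(\bar\eta\eta')/\Xi\ge-C\lambda|\psi|^2 .
\]
The same holds at $-y_1$ for the outward derivative.

Multiply (\ref{comm}) by $\bar\varphi$, integrate and take the imaginary part. With the Cauchy--Schwarz inequality and (\ref{flux}), this yields
\[
\int\frac{|\varphi|^2}{\jy}\lesssim|\psi|^2_\partial+\lambda^{-2}\|\psi\|^2+\E\lesssim(\gamma+\lambda^{-2})\|\psi\|^2+\E .
\]
Since $\Re\theta$ is bounded, we can integrate $\psi'=\theta\psi+\eta$ inwards from $1\le y\le2$. Together with the first bound in (\ref{mor}), this gives
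\be
\int_{|y|\le1}|\psi|^2\lesssim\int_{1\le y\le2}|\psi|^2+\int_{|y|\le2}|\eta|^2\lesssim(\gamma+\lambda^{-2})\|\psi\|^2+\E . \label{top}
\ee

To estimate the integral over $|y|\le1$, use (\ref{mor}) when $\lambda\le\gamma^{-1/4}$ and (\ref{top}) otherwise. In both cases
\[
\|\psi\|^2\lesssim\sqrt\gamma\,\|\psi\|^2+\E .
\]
A small $\gamma$, independent of $\epsilon$, gives (\ref{goal}). The Lemma follows with $c_*=\gamma/C_1$. \hfill$\Box$

\end{document}
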